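\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Markov Duality and Critical Fluctuations for the Asymmetric Avalanche Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the one-point fluctuations of the totally asymmetric avalanche process near its critical density. They follow a two-parameter family of Fredholm determinants in the critical window, and the GUE Tracy--Widom law on an interval of densities below it. We also prove the hydrodynamic limit for arbitrary initial data on the half-line. The process is not attractive, and the proofs rest on a new Markov duality.
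\end{abstract}
\maketitle

\section{Introduction}

\subsection{Asymmetric avalanche process}
The asymmetric avalanche process (ASAP) was introduced by Priezzhev, Ivashkevich, Povolotsky and Hu \cite{PIPH01} as a Bethe ansatz solvable model with the threshold dynamics of a sandpile. A particle that jumps onto an occupied site sets off an instantaneous avalanche, which can be arbitrarily long. The model has a parameter $q\in(-1,0)$, and its stationary current diverges at the critical density
\[
\rho_c=\frac1{1-q}.
\]
This divergence is called the transition from intermittent to continuous flow.

Most earlier results concern the long time limit on a ring. \cite{PPH03a} shows by Bethe ansatz that, below $\rho_c$, the large deviation function of the current has the scaling form of the KPZ universality class. \cite{PPH03b} describes the mean current across the transition and relates the transition to the depinning of a tilted interface. \cite{TP22} takes up the question of how the \emph{fluctuations} cross over from the KPZ regime to the critical one, and computes the second cumulant. On the infinite line, \cite{Lee11} gives contour integral formulas for the transition probabilities and the current. To our knowledge, no limiting distribution has been obtained for either the KPZ regime or the critical regime, and no hydrodynamic limit has been proved.

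In this paper we find the full one-point distribution throughout the crossover, for the totally asymmetric process started on a half-line. We fix $q\in(-1,0)$ and write
\[
[n]=\frac{1-q^n}{1-q},\qquad (z;q)_n=\prod_{i=0}^{n-1}(1-zq^i),\qquad p=-\frac1q=\frac{\rho_c}{1-\rho_c}>1 .
\]
Note that $[0]=0$, $[1]=1$, and $0<[n]\le1$ for $n\geq 1$.

\begin{defin}\label{def:asap}
A configuration $\eta=(\eta_y)_{y\ge1}$ has $\eta_y$ particles at site $y$. It is stable if $\eta_y\le1$ for all $y$. To topple a site $y$ with $n\geq1$ particles means the following: with probability $[n]$, one particle stays and $n-1$ move to $y+1$; otherwise all $n$ move to $y+1$. To stabilize a configuration means to topple the sites $1,2,\dots$ once each, in this order.

The ASAP $\eta(t)$ is the following Markov process on stable configurations. Each site has an independent Poisson clock of rate one. When the clock at $y$ rings, the particle at $y$, if any, moves to $y+1$, and the configuration is then stabilized.
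\end{defin}

The restriction to $\{1,\dots,x\}$ is a finite Markov chain, in which the particles that pass $x$ are removed. Hence the process is well defined, even when avalanches are infinite. The height function is
\[
N_x=\eta_1+\dots+\eta_x,\qquad N_0=0.
\]

The ASAP is not attractive, for particles or for heights. Indeed, $\PP(N_2(t)\ge1)$ equals $1-O(t^2)$ if the process starts from $(1,0)$, and $1-|q|t+O(t^2)$ if it starts from $(1,1)$.

To describe the current, we set
\begin{equation}\label{eq:Psi}
\psi(v)=\frac{(1-q)v}{1+qv},\qquad \Psi(v)=\sum_{l\ge0}\psi(q^lv)=\sum_{k\ge1}\frac{|q|^{k-1}v^k}{[k]} .
\end{equation}
The power series converges for $|v|<p$. The first sum is meromorphic, and its only pole in $|v|<p^2$ is at $p$. The stationary current found in \cite{PIPH01} is
\[
j(\rho)=v\Psi'(v),\qquad v=\frac{\rho}{1-\rho},\qquad 0\le\rho<\rho_c .
\]
It is a power series in $\rho$ with positive coefficients. Thus $j$ is strictly convex, and $j'$ increases from $1$ to $\infty$. We denote the Legendre transform by
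\[
g(\kappa)=\sup_{0\le\rho<\rho_c}\big(\kappa\rho-j(\rho)\big),\qquad\kappa\ge0 .
\]

\subsection{Markov duality}
Fix $x\geq1$. The reversed ASAP $\xi(t)$ on $\{1,\dots,x\}$ is the image of the ASAP under $y\mapsto x+1-y$, so its particles and avalanches move to the left. Its height function is $M_y=\xi_{y+1}+\dots+\xi_x$ for $0\le y\le x$.

\begin{theorem}\label{thm:dual}
For $\zeta\in\CC$ and $\eta,\xi\in\{0,1\}^x$, let
\begin{equation}\label{eq:D}
D_\zeta(\eta,\xi)=(\zeta q^{M_0};q)_\infty\prod_{y=1}^x\big(1-\zeta q^{N_y+M_y}\big)^{\xi_y}.
\end{equation}
The ASAP and the reversed ASAP are dual with respect to $D_\zeta$. That is, for all $t\ge0$,
\[
\EE^\eta\big[D_\zeta(\eta(t),\xi)\big]=\EE^\xi\big[D_\zeta(\eta,\xi(t))\big].
\]
\end{theorem}

For positive $q$, dualities built from $q^{N_y}$ are known for the asymmetric simple exclusion process (ASEP) \cite{Sch97,BCS14} and for stochastic vertex models \cite{CP16}. Products similar to \eqref{eq:D} appear for the ASEP in \cite{CFG21}.

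\subsection{Fluctuations and hydrodynamic limit}
Let $\chi=\rho_c(1-\rho_c)$ and $\alpha=1/(1-\rho_c)$. For $s\ge0$ and $\beta\in\RR$, define
\begin{equation}\label{eq:Kcrit}
K_{s,\beta}(y,y')=\frac1{(2\pi\ii)^2}\int_{-a+\ii\RR}dU\oint_{|Z|=a/2}dZ\;
\frac{U-\beta}{Z-\beta}\;\frac{e^{U^2/2+s/U+yU}}{e^{Z^2/2+s/Z+y'Z}}\;\frac1{U-Z}.
\end{equation}
Here $a>2|\beta|$ is arbitrary, the line is oriented upwards, and all closed contours in this paper are oriented counterclockwise. Set $F_{s,\beta}(y)=\det(1-K_{s,\beta})_{L^2(y,\infty)}$. The following is our main result.

\begin{theorem}\label{thm:fluct}
Start the ASAP from independent Bernoulli$(\rho)$ variables on the sites $1,2,\dots$. Let $x\to\infty$, where $t$ and $\rho$ may depend on $x$.

\noindent(1) If $\alpha t\sqrt{\chi x}\to s\in[0,\infty)$ and $(\rho-\rho_c)\sqrt{x/\chi}\to\beta\in\RR$, then for every $y\in\RR$,
\[
\PP\Big(\frac{\rho_cx-N_x(t)}{\sqrt{\chi x}}\le y\Big)\to F_{s,\beta}(y).
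\]
The limit is a continuous distribution function.

\noindent(2) There is $\delta=\delta(q)>0$ with the following property. Suppose that $\rho=\rho_c$, $t\sqrt x\to\infty$ and $t\le\delta x$. Define $\varrho<\rho_c$ by $j'(\varrho)=x/t$, and let $\lambda=\big(\frac12t\varrho^2(1-\varrho)^2j''(\varrho)\big)^{1/3}$. Then for every $y\in\RR$,
\[
\PP\Big(\frac{t\,g(x/t)-N_x(t)}{\lambda}\le y\Big)\to F_{\mathrm{GUE}}(y).
\]
\end{theorem}

\begin{remark}\label{rem:exponents}
When $x/t$ is fixed, part (2) gives the $t^{1/3}$ Tracy--Widom fluctuations expected in the KPZ class. When $t>0$ is fixed, it gives a different exponent:
\[
\frac{\rho_cx-\frac32(2\alpha t)^{1/3}(\chi x)^{2/3}-N_x(t)}{(3/2)^{1/3}(2\alpha t)^{-1/9}(\chi x)^{4/9}}\ \Longrightarrow\ F_{\mathrm{GUE}} .
\]
The laws $F_{s,\beta}$ do not depend on $q$. The law $F_{0,\beta}$ is normal with mean $-\beta$ and variance one, whereas
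\[
\lim_{s\to\infty}F_{s,0}\Big(\tfrac32(2s)^{1/3}+(3/2)^{1/3}(2s)^{-1/9}y\Big)=F_{\mathrm{GUE}}(y).
\]
We verify these two limits at the end of Section \ref{sec:fluct}.
\end{remark}

\begin{remark}
The condition $t\le\delta x$ says that the local density $\varrho$ lies in an interval $[\rho_0(q),\rho_c)$. We expect part (2) to hold for every $\varrho\in(0,\rho_c)$, but we do not prove it for $\varrho<\rho_0(q)$. We also do not treat the version of the model in which particles can jump to the left.
\end{remark}

Our last result has no restriction on the density.

\begin{theorem}\label{thm:hydro}
Consider a sequence of ASAPs indexed by $L$. Suppose that $L^{-1}N_{\lfloor Ly\rfloor}(0)\to u_0(y)$ in probability for every $y\ge0$, where $u_0$ is deterministic. Then for all $t>0$ and $x\ge0$,
\[
L^{-1}N_{\lfloor Lx\rfloor}(Lt)\to u(t,x):=\min_{0\le y\le x}\Big\{u_0(y)+t\,g\Big(\frac{x-y}t\Big)\Big\}\qquad\text{in probability}.
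\]
\end{theorem}

\begin{remark}
This is the Hopf--Lax formula for $\partial_tu+j(\partial_xu)=0$, with $j=\infty$ on $[\rho_c,1]$, and it remains valid after shocks form. Since $g'<\rho_c$, we have $\partial_xu\le\rho_c$ for every $t>0$. Thus supercritical regions disappear instantly. The classical proofs of such limits \cite{Rez91,Sep99} use attractiveness.
\end{remark}

Finally, we indicate what the proofs take from earlier work. We pass from duality to a Fredholm determinant by the method of \cite{BCS14}, with observables of the kind used in \cite{BP18}. We then factor out an operator that is similar to a dilation, an idea due to \cite{TW09}. Determinants of the resulting type appear for positive $q$ in \cite{BO17,IMS22}. For the ASAP, the integrand has infinitely many essential singularities, at $p,p/q,p/q^2,\dots$. We arrange the factorization so that the contour surrounds only the first of them, which makes the asymptotic analysis local. The upper bound in Theorem \ref{thm:hydro} uses the entropy method of \cite{GPV88}, and the lower bound uses Theorem \ref{thm:dual}.

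Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Proof of Theorem \ref{thm:dual}}\label{sec:dual}

We write $Q_y=q^{N_y}$. A function of $(Q_1,\dots,Q_x)$ is called multi-affine if it is affine in each variable separately.

\begin{lemma}\label{lem:affine}
Stabilization preserves the expectation of every multi-affine function of $(Q_1,\dots,Q_x)$.
\end{lemma}

\begin{proof}
Toppling a site $y$ with $n=N_y-N_{y-1}$ particles changes only $N_y$. The new value is $N_{y-1}+1$ with probability $[n]$, and $N_{y-1}$ otherwise. So the new $Q_y$ has conditional mean
\[
Q_{y-1}\big(1-(1-q)[n]\big)=Q_{y-1}q^n=Q_y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\Phi(n)=(\zeta q^n;q)_\infty$. By continuity in $\zeta$, we may assume that $\Phi$ never vanishes. For configurations that need not be stable, define
\begin{equation}\label{eq:Dsym}
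D_\zeta(\eta,\xi)=\frac{\prod_{y=0}^x\Phi(N_y+M_y)}{\prod_{y=1}^x\Phi(N_y+M_{y-1})}.
\end{equation}
Pairing each factor of the denominator with one of its two neighbors in the numerator gives
\[
D_\zeta(\eta,\xi)=\Phi(M_0)\prod_{y=1}^x(\zeta q^{N_y+M_y};q)_{\xi_y}
=\Phi(N_x)\prod_{y=1}^x(\zeta q^{N_{y-1}+M_{y-1}};q)_{\eta_y}.
\]
For stable $\xi$, the first expression is \eqref{eq:D}, and it is multi-affine in $q^{N_1},\dots,q^{N_x}$. For stable $\eta$, the second one is multi-affine in $q^{M_0},\dots,q^{M_{x-1}}$. By Lemma \ref{lem:affine} and its mirror image, we may omit the stabilization when we apply either generator to $D_\zeta$.

The clock of $\eta$ at $y$ replaces $N_y$ by $N_{y-1}$. The clock of $\xi$ at $y$ replaces $M_{y-1}$ by $M_y$. The factors of \eqref{eq:Dsym} that contain $N_y$ or $M_{y-1}$ are
\[
\frac{\Phi(N_{y-1}+M_{y-1})\,\Phi(N_y+M_y)}{\Phi(N_y+M_{y-1})}.
\]
Both replacements turn this ratio into $\Phi(N_{y-1}+M_y)$. Hence the two generators act identically on $D_\zeta$. Since the state spaces are finite, so do the two semigroups.
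\end{proof}

Formula \eqref{eq:Dsym} also shows that $D_\zeta$ is unchanged if we reflect both configurations and exchange their roles.

\section{Proof of Theorem \ref{thm:fluct}}\label{sec:fluct}

In this section the initial data is Bernoulli$(\rho)$, and $b=\rho/(1-\rho)$. We assume that $1<b<p^2$, which holds when $\rho$ is close to $\rho_c$. Define
\[
f_y(v)=\Big(\frac{1+qv}{1+v}\Big)^y\frac{e^{t\psi(v)}}{1-v/b},\qquad
F(v)=(1+v)^x\,(v/b;q)_\infty\,e^{-t\Psi(v)} .
\]
Then $f_x(v)=F(qv)/F(v)$. Let $\gamma$ be a sufficiently small circle around $-1$.

\subsection{An exact formula}

\begin{prop}\label{prop:moments}
For $0\le y_1\le\dots\le y_k\le x$,
\begin{equation}\label{eq:moments}
\EE\Big[\prod_{i=1}^k\big(q^{i-1}-q^{N_{y_i}(t)}\big)\Big]
=(-1)^kq^{\binom k2}\oint_\gamma\!\cdots\!\oint_\gamma\prod_{i<l}\frac{v_i-v_l}{v_i-qv_l}\prod_{i=1}^kf_{y_i}(v_i)\frac{dv_i}{2\pi\ii v_i}.
\end{equation}
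\end{prop}

\begin{proof}
We claim that each side, viewed as a function $\mathcal U(t,\vec y)$, has the following properties.
\begin{itemize}
\item[(i)] $\mathcal U=0$ if $y_1=0$.
\item[(ii)] In any two consecutive arguments, for $y\ge1$,
\[
\mathcal U(\dots,y,y,\dots)=(1+q)\,\mathcal U(\dots,y-1,y,\dots)-q\,\mathcal U(\dots,y-1,y-1,\dots).
\]
\item[(iii)] If $1\le y_1<\dots<y_k$, then $\partial_t\mathcal U(t,\vec y)=\sum_i\big(\mathcal U(t,\vec y-\vec e_i)-\mathcal U(t,\vec y)\big)$.
\end{itemize}

For the left side, (i) holds because $N_0=0$. For (ii), let $P(X,Y)=(q^{i-1}-X)(q^i-Y)$. Then
\[
P(Q_y,Q_y)-(1+q)P(Q_{y-1},Q_y)+qP(Q_{y-1},Q_{y-1})=(Q_y-Q_{y-1})(Q_y-qQ_{y-1}),
\]
which vanishes on stable configurations. In (iii) the observable is multi-affine, so the equation follows from Lemma \ref{lem:affine}.

For the right side, (i) holds because $f_0$ has no pole at $-1$. Property (iii) follows from $\partial_tf_y=f_{y-1}-f_y$. In (ii), taking the difference of the two sides multiplies the integrand by
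\[
-\frac{(1-q)(v_i-qv_{i+1})}{(1+qv_i)(1+qv_{i+1})}.
\]
The result is antisymmetric in $v_i$ and $v_{i+1}$, so it integrates to zero. This proves the claim.

Apply (ii) to the first two entries of a block of equal arguments, and use induction on $\sum y_i$ together with (i). This expresses every value of $\mathcal U$ as a fixed linear combination of values with $1\le y_1<\dots<y_k\leq x$. So (iii) is a closed finite linear system, and it remains to compare the two sides at $t=0$.

We do this for generic complex $b$, with the product weights $b^{\eta_y}/(1+b)$. The general case follows by continuity. Let $\mathcal U_k(b)$ denote the value at $(y_1,\dots,y_k)$, with $\mathcal U_0=1$. We show that both sides satisfy
\begin{equation}\label{eq:rec}
\mathcal U_k(b)=q^{k-1}\mathcal U_{k-1}(b)-\Big(\frac{1+qb}{1+b}\Big)^{y_k}\mathcal U_{k-1}(qb).
\end{equation}
For the left side, expand the last factor. Up to normalization, multiplying by $q^{N_{y_k}}$ changes $b$ into $qb$ on the first $y_k$ sites. This gives \eqref{eq:rec}.

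For the right side, give the circles distinct small radii and expand the $v_k$ contour to infinity. The integrand is $O(v_k^{-2})$, and the poles at $0$ and $b$ give the two terms of \eqref{eq:rec}. The other poles are at $v_k=v_i/q$ with $i<k$. Such a residue contains the factor $(1+v_i)^{y_k}$, which cancels the pole of $f_{y_i}(v_i)$ at $-1$. Its denominators $v_l-v_i$ cancel against the numerators of the cross terms. Thus its integral over $v_i$ vanishes, and \eqref{eq:rec} follows.
\end{proof}

Let $\Gamma$ be a simple loop in $\{\re v>0,\ |v|<p^2\}$ that surrounds $p$ and $b$. For $n,n'\ge0$, define
\begin{equation}\label{eq:kernel}
\mathcal K(n,n')=\frac1{(2\pi\ii)^2}\oint dw\oint_\Gamma dv\;\frac{F(w)}{F(v)}\,\frac{v^{n'}}{w^{n+1}}\,\frac1{w-v},
\end{equation}
where $w$ runs over a circle centered at $0$ of radius less than $\min_\Gamma|v|$.

\begin{prop}\label{prop:det}
For $\zeta\in\CC\setminus\RR$, let $\omega(n)=-\zeta q^n/(1-\zeta q^n)$. Then
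\begin{equation}\label{eq:det}
\EE\Big[\frac1{(\zeta q^{N_x(t)};q)_\infty}\Big]
=\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{n_1,\dots,n_k\ge0}\det\big[\mathcal K(n_i,n_l)\,\omega(n_l)\big]_{i,l=1}^k .
\end{equation}
\end{prop}

\begin{proof}
Write $N=N_x(t)$ and $f=f_x$. We take all $y_i=x$ in \eqref{eq:moments} and symmetrize the integrand. The identity \cite[III, (1.4)]{Mac95} and the Cauchy determinant give
\[
\sum_{\tau\in S_k}q^{\binom k2}\prod_{i<l}\frac{v_{\tau(i)}-v_{\tau(l)}}{v_{\tau(i)}-qv_{\tau(l)}}
=(q;q)_k\;v_1\cdots v_k\,\det\Big[\frac1{v_i-qv_l}\Big]_{i,l=1}^k .
\]
The $q$-binomial theorem reads $(\zeta;q)_N=\sum_k\frac{(-\zeta)^k}{(q;q)_k}\prod_{i=1}^k(q^{i-1}-q^N)$. Therefore
\begin{equation}\label{eq:cauchy}
\EE\big[(\zeta;q)_N\big]=\sum_{k\ge0}\frac{(-\zeta)^k}{k!}\oint_\gamma\!\cdots\!\oint_\gamma\det\Big[\frac{f(v_l)}{qv_i-v_l}\Big]_{i,l=1}^k\prod_{i=1}^k\frac{dv_i}{2\pi\ii}.
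\end{equation}

Choose $R$ with $\max(1,b/p)<R<\min(b,p)$. We may assume that $\Gamma$ lies in $R<|v|<pR$. Let $H^2$ be the Hardy space of the disc $|v|<R$, and let $\mathcal H=F^{-1}H^2$, with norm $\|Fh\|_{H^2}$. On the closed disc, $F$ is analytic and vanishes only at $-1$, to order $x$. Hence
\[
\mathcal H=\mathcal G\oplus H^2,\qquad \mathcal G=\operatorname{span}\{(1+v)^{-i}:1\le i\le x\}.
\]
We define two operators on $\mathcal H$ by
\[
Ah(v)=f(v)h(qv),\qquad Bh(w)=\frac1{2\pi\ii}\oint_\Gamma\frac{Ah(v)}{w-v}\,dv .
\]
The function $Ah$ is analytic in $|v|<pR$ away from $-1$, $p$ and $b$, and $Bh$ is the sum of its principal parts at the points of $\{p,b\}$.

The functions $e_n=v^n/F$, $n\geq 0$, form an orthogonal basis of $\mathcal H$, and $Ae_n=q^ne_n$. So $A$ is trace class and $\det(1-\zeta A)=(\zeta;q)_\infty$. The operator $B$ is also trace class, since $h\mapsto FBh$ is bounded into the bounded analytic functions on a disc of radius greater than $R$.

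Consider $A_0=A-B$. Since $f(v)=O(1/v)$ at infinity, Liouville's theorem has two consequences.

First, if $h\in\mathcal G$, then $A_0h$ is the principal part of $Ah$ at $-1$. That is,
\[
A_0h(w)=\frac1{2\pi\ii}\oint_\gamma\frac{f(v)h(qv)}{w-v}\,dv\in\mathcal G.
\]
This is the map $h\mapsto h(q\,\cdot)$ followed by a Cauchy integral. Composing the two maps in the opposite order gives the kernel in \eqref{eq:cauchy}, whose range consists of functions analytic inside $\gamma$. Hence $\det(1-\zeta A_0|_{\mathcal G})=\EE[(\zeta;q)_N]$.

Second, $A_0v^n$ is an element of $\mathcal G$ plus a polynomial of degree less than $n$. So $A_0$ is strictly triangular on $\mathcal H/\mathcal G\cong H^2$, and this quotient contributes a factor $1$ to the determinant.

Combining these facts, we get
\[
\EE\big[(\zeta;q)_N\big]=\det(1-\zeta A+\zeta B)=(\zeta;q)_\infty\det\big(1+\zeta B(1-\zeta A)^{-1}\big).
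\]
In the basis $(e_n)$, the operator $\zeta B(1-\zeta A)^{-1}$ has entries $-\mathcal K(n,n')\omega(n')$. Dividing by $(\zeta;q)_\infty$ gives \eqref{eq:det}.
\end{proof}

\subsection{Asymptotics}

The next lemma controls the $w$ integral in \eqref{eq:kernel}.

\begin{lemma}\label{lem:circle}
Let $0<r'<p$ and $\varrho'=r'/(1+r')$. If $|w|=r'$, then
\[
\Psi(r')-\re\Psi(w)\le j'(\varrho')\log\frac{1+r'}{|1+w|}.
\]
\end{lemma}

\begin{proof}
By symmetry, take $w=r'e^{\ii\theta}$ with $0\le\theta\le\pi$. Both sides vanish at $\theta=0$. The series $v\Psi'(v)$ has positive coefficients, and $\sin k\theta\le k\sin\theta$. So the $\theta$-derivative of the left side is
\[
\im\big(w\Psi'(w)\big)\le j'(\varrho')\frac{r'\sin\theta}{(1+r')^2}\le j'(\varrho')\frac{r'\sin\theta}{|1+w|^2}.
\]
The last expression is the derivative of the right side.
\end{proof}

We have $|1+w|^2/(1+r')^2=1-4\varrho'(1-\varrho')\sin^2(\theta/2)$. Thus, if $1\le r'<p$ and $x\ge tj'(\varrho')$, then for $|\theta|\le\pi$,
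\begin{equation}\label{eq:gauss}
\big|(1+w)^xe^{-t\Psi(w)}\big|\le(1+r')^xe^{-t\Psi(r')}\exp\big(-c\,(x-tj'(\varrho'))\,\theta^2\big).
\end{equation}

We treat both parts of Theorem \ref{thm:fluct} with one criterion. Suppose that $r$, $\lambda$, $n_0$ and $\mathcal N\neq0$ depend on $x$, with $\lambda\to\infty$ and $n_0/\lambda\to\infty$. Set
\[
E(Z)=\mathcal N\,F(re^{Z/\lambda})\,e^{-n_0Z/\lambda}.
\]
Let $\Gamma_x$ be a contour that is mapped by $Z\mapsto re^{Z/\lambda}$ onto a loop $\Gamma$ as above.

\begin{lemma}\label{lem:limit}
Suppose that the following hold for some fixed $a\ge1$.
\begin{itemize}
\item[(a)] On each bounded set, $\Gamma_x$ eventually agrees with a fixed contour $\Gamma_\infty$. The length of $\Gamma_x\cap\{|Z|\le\tau\}$ is at most $C\tau$. Moreover, $E\to E_\infty$ pointwise on $\Gamma_\infty$ and on $-a+\ii\RR$.
\item[(b)] $|E(U)|\le Ce^{-c|U|^2}$ whenever $\re U=-a$ and $|\im U|\le\pi\lambda$.
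\item[(c)] On $\Gamma_x$, we have $\re Z\ge-a/2$, $|Z|\le\frac13\lambda\log p$ and $|E(Z)|^{-1}\le Ce^{-c|Z|^3}$.
\end{itemize}
Then $\PP\big((n_0-N_x(t))/\lambda\le y\big)$ converges to the continuous function $\mathcal F(y)=\det(1-K)_{L^2(y,\infty)}$, where
\[
K(y,y')=\frac1{(2\pi\ii)^2}\int_{-a+\ii\RR}dU\int_{\Gamma_\infty}dZ\;\frac{E_\infty(U)}{E_\infty(Z)}\,\frac{e^{yU-y'Z}}{U-Z}.
\]
\end{lemma}

\begin{proof}
Fix $y$. Let $m=\lfloor n_0-y\lambda\rfloor$ and take $\zeta=-\ii q^{-m}$ in \eqref{eq:det}. Then
\[
\omega(n)=\frac{\ii q^{n-m}}{1+\ii q^{n-m}},\qquad|\omega(n)|\le\min(1,p^{m-n}),
\]
and $\omega(n)\to1$ as $m-n\to\infty$. Put $y_n=(n_0-n)/\lambda$. Substituting $w=re^{U/\lambda}$ and $v=re^{Z/\lambda}$ in \eqref{eq:kernel} gives
\[
\lambda r^{n-n'}\mathcal K(n,n')=\frac1{(2\pi\ii)^2}\int_{-a-\ii\pi\lambda}^{-a+\ii\pi\lambda}dU\oint_{\Gamma_x}dZ\;\frac{E(U)}{E(Z)}\,\frac{e^{y_nU-y_{n'}Z}}{\lambda(e^{(U-Z)/\lambda}-1)}.
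\]
The last denominator is bounded away from zero, since $\re(U-Z)\le-1/2$. By dominated convergence, the right side tends to $K$ whenever $y_n$ and $y_{n'}$ converge.

Next, $|e^{y_nU}|\le Ce^{a(n-m)/\lambda}$, and by (c),
\[
|e^{-y_{n'}Z}|\le e^{C|Z|}\times
\begin{cases}
e^{a(m-n')/(2\lambda)}&\text{if }n'\le m,\\
p^{(n'-m)/3}&\text{if }n'>m.
\end{cases}
\]
The factor $r^{n-n'}$ does not affect determinants. For large $x$, Hadamard's inequality therefore bounds the determinant in \eqref{eq:det} by $k^{k/2}\prod_iC\lambda^{-1}h(n_i)$, where
\[
h(n)=e^{-a(m-n)/(2\lambda)}\ \text{ for }n\le m,\qquad h(n)=p^{-(n-m)/3}\ \text{ for }n>m.
\]
So the terms with some $n_i>m$ contribute $O(1/\lambda)$ in total. The other terms are dominated Riemann sums for the Fredholm series of $K$. The same bounds show that $\mathcal F$ is continuous. We have proved that
\[
\EE\big[\varphi(N_x(t)-m)\big]\to\mathcal F(y),\qquad\text{where }\ \varphi(n)=\frac1{(-\ii q^n;q)_\infty}.
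\]

Since $q$ is real, $|\varphi|\le1$ and $|\varphi(n)-\mathbf 1_{n>0}|\le Cp^{-|n|}$. For any value of $N_x(t)$, the integral of $p^{-|N_x(t)-m|}$ over $y\in\RR$ is $O(1/\lambda)$. Thus, for every bounded interval $I$,
\[
\int_I\PP\big((n_0-N_x(t))/\lambda<y\big)\,dy\to\int_I\mathcal F(y)\,dy .
\]
The integrands on the left are monotone and $\mathcal F$ is continuous, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
We use the coordinate $v=pe^\sigma$. Near $\sigma=0$,
\begin{equation}\label{eq:local}
\Psi(v)=-\frac\alpha\sigma+(\text{analytic function}),\qquad
\log\frac{1+v}{1+p}=\rho_c\sigma+\frac\chi2\sigma^2+O(\sigma^3).
\end{equation}
In both cases $b\to p$. Hence on $|v|\le p^{4/3}$, the product $(v/b;q)_\infty$ equals $1-v/b$ times an analytic function that is bounded away from $0$ and $\infty$.

Write $r'=re^{-a/\lambda}$ and $\varrho'=r'/(1+r')$. In both cases we will have $1-r'/b\ge c/\lambda$, so that $|1-re^{U/\lambda}/b|\le C|U|(1-r'/b)$ for $\re U=-a$. By \eqref{eq:gauss}, condition (b) then follows from (a) once we check that
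\begin{equation}\label{eq:gap}
x-tj'(\varrho')\ge c\lambda^2 .
\end{equation}

\medskip
\noindent\textbf{Case (1):} the critical window.

Take $r=p$, $\lambda=\sqrt{\chi x}$ and $n_0=\rho_cx$. The assumptions say that $\alpha t\lambda\to s$ and $\lambda\log(b/p)\to\beta$. By \eqref{eq:local}, for a suitable $\mathcal N$,
\[
E(Z)\to(Z-\beta)e^{Z^2/2+s/Z}
\]
locally uniformly on $\CC\setminus\{0\}$. Also by \eqref{eq:local}, $tj'(\varrho')/x\to2s/a^3$. So \eqref{eq:gap} holds if we fix $a>\max(1,2|\beta|)$ large enough. The circle $\Gamma_x=\{|Z|=a/2\}$ satisfies (a) and (c), and Lemma \ref{lem:limit} gives convergence to $F_{s,\beta}$.

For $y,y'\ge0$ we have $|K_{s,\beta}(y,y')|\le Ce^{-ay+ay'/2}$, so $F_{s,\beta}(y)\to1$ as $y\to\infty$. Since $N_x(t)\le N_x(0)$, the central limit theorem shows that $F_{s,\beta}(y)\to0$ as $y\to-\infty$.

\medskip
\noindent\textbf{Case (2):} the Tracy--Widom regime.

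Here $b=p$. Take $\lambda$ as in the statement, $a=1$, $n_0=tg(x/t)=x\varrho-tj(\varrho)$, and
\[
r=\frac{\varrho}{1-\varrho}=pe^{-d}.
\]
By choosing $\delta$ small, we make $d>0$ as small as we wish. Since $\partial_\sigma=\varrho(1-\varrho)\partial_\varrho$, \eqref{eq:local} gives
\begin{equation}\label{eq:scales}
j(\varrho)=\frac\alpha{d^2}+O(1),\qquad \chi x=\frac{2\alpha t}{d^3}\big(1+O(d)\big),\qquad\lambda^3=\frac{3\alpha t}{d^4}\big(1+O(d)\big).
\end{equation}
In particular, $(d\lambda)^3\asymp(t^2x)^{1/3}\to\infty$. It follows that $\lambda\to\infty$, while $\lambda^2\asymp x/(d\lambda)=o(x)$ and $n_0\asymp x$. Since $1/\lambda=o(d)$, we have $tj''\asymp\lambda^3$ on $[\varrho',\varrho]$. This proves \eqref{eq:gap}.

Let $S(\sigma)=x\log(1+v)-t\Psi(v)-n_0\sigma$. Our choices of $\varrho$, $n_0$ and $\lambda$ mean that
\[
S'(-d)=S''(-d)=0,\qquad S'''(-d)=-2\lambda^3 .
\]
Thus $S(\sigma)-S(-d)$ is the remainder in the second order Taylor expansion of $S$ at $-d$. For the term $\alpha t/\sigma$, this remainder is exactly $\alpha t(\sigma+d)^3/(d^3\sigma)$. The rest of $S$ is analytic near $0$, with third derivative $O(x+t)=O(t/d^3)$. Therefore
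\begin{equation}\label{eq:cubic}
S(\sigma)-S(-d)=\frac{\alpha t}{d^3}\,\frac{(\sigma+d)^3}{\sigma}\,\big(1+O(d)\big),\qquad0<|\sigma|\le2d,
\end{equation}
where the last factor is analytic in $|\sigma|\le2d$. Put $\sigma=-d+Z/\lambda$. For fixed $Z$, the coefficient of $(\sigma+d)^3$ in \eqref{eq:cubic} is asymptotic to its value at $-d$, by Cauchy's estimate and $d\lambda\to\infty$. With $\mathcal N=1/F(r)$, we obtain $E(Z)\to e^{-Z^3/3}$.

In the $\sigma$-plane, take the loop formed by the two segments from $-d$ to $\pm\ii d$ and the right half of the circle $|\sigma|=d$. We claim that on this loop,
\[
\Big|\arg\frac{(\sigma+d)^3}\sigma\Big|\le\frac\pi4 .
\]
On the upper segment, $\arg(\sigma+d)=\pi/4$ and $\pi/2\le\arg\sigma\le\pi$. The lower segment is symmetric. On the half circle, $\arg(\sigma+d)=\frac12\arg\sigma$ and $|\arg\sigma|\le\pi/2$. This proves the claim.

For small $d$, \eqref{eq:scales} and \eqref{eq:cubic} now give
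\[
\re\big(S(\sigma)-S(-d)\big)\ge c\,t\,|\sigma+d|^3/d^4\ge c|Z|^3
\]
on the loop. There we also have $|1-v/p|\asymp d$, $\re Z\ge0$ and $|Z|\le2d\lambda$. So (c) holds when $d$ is small. Condition (a) holds with $\Gamma_\infty$ running from $\infty e^{\ii\pi/4}$ through $0$ to $\infty e^{-\ii\pi/4}$. After reversing this orientation, the kernel in Lemma \ref{lem:limit} becomes
\[
\frac1{(2\pi\ii)^2}\int dU\int dZ\;\frac{e^{Z^3/3-y'Z}}{e^{U^3/3-yU}}\,\frac1{Z-U}.
\]
This is the Airy kernel, whose Fredholm determinant on $L^2(y,\infty)$ is $F_{\mathrm{GUE}}(y)$.
\end{proof}

We now verify Remark \ref{rem:exponents}. Since $\varrho=\rho_c-\chi d+O(d^2)$, \eqref{eq:scales} yields
\[
\rho_cx-n_0=\tfrac32(2\alpha t)^{1/3}(\chi x)^{2/3}+O(xd^2),\qquad
\lambda=(3/2)^{1/3}(2\alpha t)^{-1/9}(\chi x)^{4/9}\big(1+O(d)\big).
\]
For fixed $t$, we have $xd^2=O(x^{1/3})=o(\lambda)$, which gives the first limit. For the second, take any $s_k\to\infty$, and let $t_k$ solve $\alpha t_k\sqrt{\chi x_k}=s_k$. Choose $x_k$ so large that the errors above are $o(\lambda)$ and the distribution function in part (1) is uniformly within $1/k$ of $F_{s_k,0}$. Then apply part (2) along $(x_k,t_k)$.

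\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}

We first prove an upper bound on the mean height. We then identify the limit shape for critical Bernoulli initial data, and use duality to obtain the lower bound for all initial data.

We denote the Bernoulli$(\rho)$ product measure by $\nu_\rho$, and the height function started from it by $N^\rho_x(t)$. Let $\mathcal L$ be the generator on $\{1,\dots,x\}$. Then $J_x=-\mathcal LN_x$ is the mean rate at which particles pass $x$. Let $J_x^{(k)}\le J_x$ be the contribution of the clocks in $(x-k,x]$. It is a bounded function of these $k$ sites. For $x\ge k$, we denote its mean under $\nu_\rho$ by $j_k(\rho)$, which is nondecreasing in $k$.

\subsection{The upper bound}

\begin{lemma}\label{lem:burke}
Let $0<\rho<\rho_c$ and $v=\rho/(1-\rho)$.
\begin{itemize}
\item[(a)] $\nu_\rho\mathcal L\le\Psi(v)\nu_\rho$. In particular, if $\eta(0)\sim\nu_\rho$, then the law of $\eta(t)$ is at most $e^{t\Psi(v)}\nu_\rho$.
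\item[(b)] $j_k(\rho)\to j(\rho)$ as $k\to\infty$. For $\rho\ge\rho_c$, we have instead $j_k(\rho)\to\infty$.
\item[(c)] For fixed $t$, $\EE[N^\rho_x(t)]-\rho x\to-tj(\rho)$ as $x\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a version of Burke's theorem. Let $\pi(n)=|q|^{n-1}v^n/[n]$ for $n\geq 1$, so that $\sum\pi(n)=\Psi(v)$ and $\sum n\pi(n)=j(\rho)$. In addition to the clocks, let batches of $n$ particles arrive at site $1$ at rate $\pi(n)$, each followed by stabilization. Call an arrival, or a ring at an occupied site of $\{1,\dots,x\}$, an event. Let $W_x(\eta,l)$ be the total rate, averaged over an initial state with law $\nu_\rho$, of the events that produce $\eta$ and send $l$ particles past $x$. We claim that
\begin{equation}\label{eq:burke}
W_x(\eta,l)=\nu_\rho(\eta)\pi(l)\quad(l\ge1),\qquad W_x(\eta,0)=\nu_\rho(\eta)N_x(\eta).
\end{equation}

This is clear for $x=0$. Assume it for $x-1$, and give site $x$ the weight $1$ if it is empty and $v$ if it is occupied. Since $[n]+|q|[n-1]=1$, the weight of finding $n\ge2$ particles at $x$ just after a batch reaches it is
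\[
\pi(n)+v\pi(n-1)=\frac{|q|^{n-2}v^n}{[n][n-1]}.
\]
Multiplying by $[n]$ gives $v\pi(n-1)$, and multiplying by $1-[n]$ gives $\pi(n)$. The clock at $x$ empties the site and sends one particle on, with weight $v=\pi(1)$. These are the weights required for $l\ge1$. A single particle reaching the empty site $x$ stays there, with weight $\pi(1)=v$. Together with the events that do not reach $x$, this gives the case $l=0$.

Summing \eqref{eq:burke} over $l$ and discarding the arrivals proves (a).

For (b), consider the number $n$ of particles that an avalanche carries from site to site in a Bernoulli configuration. It is a Markov chain, in which $0$ is absorbing and accessible from every state. So all positive states are transient. Hence the rate at which arrivals send exactly $l\ge1$ particles past $x$ tends to $0$ as $x\to\infty$. This rate is at most $\pi(l)$ by \eqref{eq:burke}. Multiplying \eqref{eq:burke} by $l$ and using dominated convergence gives $j_x(\rho)\to j(\rho)$.

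For any $\rho$, the drift of this chain at $n$ is $(\rho-\rho_c)(1-q^n)$. If $\rho\ge\rho_c$, the chain is a submartingale, so $j_k(\rho)\ge\rho k$.

For (c), we have $\EE[N^\rho_x(t)]-\rho x=-\int_0^t\EE[J_x(\eta(s))]\,ds$. By (a), $\eta(s)$ has a bounded density with respect to $\nu_\rho$ on the whole half-line. Approximating this density in $L^1$ by local functions shows that $\EE[J^{(k)}_x(\eta(s))]\to j_k(\rho)$ as $x\to\infty$. The mean of $J_x-J_x^{(k)}$ is at most $e^{s\Psi(v)}(j(\rho)-j_k(\rho))$. Now (c) follows from (b) and bounded convergence.
\end{proof}

\begin{lemma}\label{lem:upper}
In the setting of Theorem \ref{thm:hydro}, $\limsup_LL^{-1}\EE[N_{\lfloor Lx\rfloor}(Lt)]\le u(t,x)$.
\end{lemma}

\begin{proof}
Let $P_s$ be the law of $\eta(s)$ on the first $n=\lceil(x+2)L\rceil$ sites. Its negative entropy $H(s)=\sum P_s\log P_s$ lies in $[-n\log2,0]$. By Lemma \ref{lem:burke}(a) with $\rho=1/2$, the column sums of $\mathcal L$ are at most $\Psi(1)$. The inequality $X\log(Y/X)\le Y-X-(\sqrt Y-\sqrt X)^2$ then gives
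\[
H'(s)\le\Psi(1)-\sum_{\eta\ne\eta'}\mathcal L(\eta,\eta')\Big(\sqrt{P_s(\eta')}-\sqrt{P_s(\eta)}\Big)^2 .
\]
Let $\Delta_z(s)$ be the total variation distance between $P_s$ and its image under the exchange of sites $z$ and $z+1$. A particle jumps to an empty site at rate one and stays there. By the Cauchy--Schwarz inequality, the last sum is therefore at least $\frac12\sum_{z<n}\Delta_z(s)^2$. Integrating and using Cauchy--Schwarz again, we get
\begin{equation}\label{eq:swap}
\int_0^{Lt}\sum_{z<n}\Delta_z(s)\,ds=O(L^{3/2}).
\end{equation}

Fix $y\in[0,x]$ and $\epsilon\in(0,1)$, and let $\kappa=(x-y)/t$. Let $z(s)$ be an independent Poisson process of rate $\kappa$, started uniformly on the first $\lceil\epsilon L\rceil$ sites to the right of $Ly$. Then
\[
\frac d{ds}\EE\big[N_{z(s)}(s)\big]=\EE\big[\kappa\,\eta_{z(s)+1}(s)-J_{z(s)}(\eta(s))\big].
\]
Let $\bar P_L$ be the law of $\eta(s)$ seen from $z(s)$, where $s$ is uniform on $[0,Lt]$ and the nonpositive sites are empty. Since $N_z$ is $1$-Lipschitz in $z$, for every $k$ we have
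\[
L^{-1}\EE\big[N_{\lfloor Lx\rfloor}(Lt)\big]\le u_0(y)+t\int\big(\kappa\eta_1-J^{(k)}_0\big)\,d\bar P_L+2\epsilon+o(1).
\]

We have $\PP(z(s)=z)\le1/(\epsilon L)$ for every $z$, and $z(Lt)\le(x+1)L$ with probability tending to one. By \eqref{eq:swap}, every subsequential limit of $\bar P_L$ is invariant under adjacent transpositions. By de Finetti's theorem, it equals $\int\nu_\rho\,\mu(d\rho)$ for some probability measure $\mu$. Along the subsequence, the integral above tends to $\int(\kappa\rho-j_k(\rho))\,\mu(d\rho)$. By Lemma \ref{lem:burke}(b) and monotone convergence, the limit of this as $k\to\infty$ is at most $g(\kappa)$. We conclude by letting $\epsilon\to0$ and minimizing over $y$.
\end{proof}

\subsection{The lower bound}

We average the duality function over Bernoulli configurations. Fix a stable $\eta$ and numbers $\rho_y\in[0,\rho_c]$. Define a Markov chain by $O_0=0$ and
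\begin{equation}\label{eq:queue}
O_y=\begin{cases}
O_{y-1}+1&\text{with probability }\rho_y(1-q^{n_y}),\\
O_{y-1}&\text{otherwise},
\end{cases}
\qquad n_y=N_y-O_{y-1}.
\end{equation}
The probability equals $(\rho_y/\rho_c)[n_y]\in[0,1]$, and $O_y\le N_y$. One may view $O_y$ as the number of departures from a queue with arrivals $\eta$. Its weights have the form of those in \cite{CP16}, with negative $q$. Recall that $\Phi(n)=(\zeta q^n;q)_\infty$.

\begin{lemma}\label{lem:queue}
If the $\xi_y$ are independent Bernoulli$(\rho_y)$ variables, then $\EE[D_\zeta(\eta,\xi)]=\EE[\Phi(O_x)]$.
\end{lemma}

\begin{proof}
We use induction on $x$, the case $x=0$ being trivial. By \eqref{eq:D}, the function $D_\zeta$ on $x$ sites equals $(1-\zeta q^{N_x})^{\xi_x}$ times $D_{\zeta q^{\xi_x}}$ on $x-1$ sites. With $O=O_{x-1}$, the induction hypothesis gives
\[
\EE[D_\zeta(\eta,\xi)]=\EE\big[(1-\rho_x)\Phi(O)+\rho_x(1-\zeta q^{N_x})\Phi(O+1)\big].
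\]
Now $1-\zeta q^{N_x}=q^{n_x}(1-\zeta q^O)+(1-q^{n_x})$ and $(1-\zeta q^O)\Phi(O+1)=\Phi(O)$. Substituting these gives $\EE[\Phi(O_x)]$.
\end{proof}

We record two consequences. If all $\rho_y=\rho_c$, then $O_y=N_y$ for all $y$. Let $\xi(t)$ be a reversed ASAP started from $\nu_{\rho_c}$, independent of $\eta$. For any initial law of $\eta$, Theorem \ref{thm:dual} gives
\begin{equation}\label{eq:general}
\EE\big[\Phi(N_x(t))\big]=\EE\big[D_\zeta(\eta(0),\xi(t))\big].
\end{equation}

Next, take $\eta(0)\sim\nu_\rho$ with $\rho<\rho_c$, and apply Lemma \ref{lem:queue} to the right side of \eqref{eq:general} after reflection. The functions $\zeta\mapsto\Phi(n)$, $0\le n\le x$, are linearly independent, since the ratios $\Phi(n)/\Phi(x)$ are polynomials of distinct degrees. Hence, for every $x$,
\begin{equation}\label{eq:match}
N^\rho_x(t)\overset d=O_x,\quad\text{where $O$ is the chain \eqref{eq:queue} with $\rho_y=\rho$ and $N_y=N_y^{\rho_c}(t)$.}
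\end{equation}

From now on we take $\zeta=q^{-m}$ with $m\in\mathbb Z$. Then $\Phi(n)=0$ for $n\le m$, and $c\le\Phi(n)\le C$ for $n>m$. The sequence $N_y+M_y$ can decrease only by one at a time, and only where $\xi_y=1$. So \eqref{eq:D} shows that
\begin{equation}\label{eq:positive}
D_\zeta\ge0,\qquad\text{and}\qquad D_\zeta>0\iff\min_{0\le y\le x}(N_y+M_y)>m .
\end{equation}
Since $q<0$, the departure probability in \eqref{eq:queue} can exceed $\rho_y$. The next lemma shows that this does not speed up the queue on the large scale.

\begin{lemma}\label{lem:tilt}
Let all $\rho_y=\rho\in(0,\rho_c)$. Uniformly in $\eta$, as $x\to\infty$,
\[
\EE[O_x]\le\min_{0\le y\le x}\big(N_y+\rho(x-y)\big)+o(x).
\]
\end{lemma}

\begin{proof}
Let $y$ attain the minimum. Fix $\epsilon>0$ and let $m=\lfloor N_y+\rho(x-y)+\epsilon x\rfloor$. By \eqref{eq:positive}, $D_\zeta>0$ forces $M_y>\rho(x-y)+\epsilon x$.

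Choose $\rho'\in(\rho,\rho_c)$ with $\rho'-\rho\le\epsilon/2$. Let $\PP'$ be the law of $\xi$ obtained by raising the density to $\rho'$ on $(y,x]$. With $\theta=\log\frac{\rho'(1-\rho)}{\rho(1-\rho')}>0$, convexity of $z\mapsto\log(1+e^z)$ gives $\log\frac{1-\rho}{1-\rho'}\le\theta\rho'$. Thus, where $D_\zeta>0$,
\[
\frac{d\PP}{d\PP'}\le e^{-\theta(M_y-\rho'(x-y))}\le e^{-\theta\epsilon x/2}.
\]
Applying Lemma \ref{lem:queue} under both laws, we get
\[
c\,\PP(O_x>m)\le\EE[D_\zeta]\le e^{-\theta\epsilon x/2}\,\EE'[D_\zeta]\le Ce^{-\theta\epsilon x/2}.
\]
Since $O_x\le x$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:shape}
As $t\to\infty$, $t^{-1}N^{\rho_c}_{\lfloor ty\rfloor}(t)\to g(y)$ in probability, locally uniformly in $y\ge0$.
\end{prop}

\begin{proof}
Fix $0<\rho<\rho'<\rho_c$. Let $\epsilon=(\rho'-\rho)/3$ and $v'=\rho'/(1-\rho')$, and consider the chain in \eqref{eq:match}. By \eqref{eq:match}, $O_{y-1}$ is stochastically smaller than $N^\rho_y(0)$. By \eqref{eq:match} for $\rho'$, the height $N_y^{\rho_c}(t)$ is stochastically larger than $N_y^{\rho'}(t)$. Lemma \ref{lem:burke}(a) and Hoeffding's inequality give
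\[
\PP(n_y<\epsilon y)\le\big(1+e^{t\Psi(v')}\big)e^{-2\epsilon^2y}.
\]
So $\sum_{y>Yt}\EE[|q|^{n_y}]\to0$ as $t\to\infty$, for every fixed $Y>\Psi(v')/\epsilon^2$.

By \eqref{eq:queue}, $\EE[O_x]-\rho x=-\rho\sum_{y\le x}\EE[q^{n_y}]$. By \eqref{eq:match} and Lemma \ref{lem:burke}(c), this tends to $-tj(\rho)$ as $x\to\infty$. It therefore equals $-tj(\rho)+o(1)$ already at $x=\lfloor Yt\rfloor$.

The linearly interpolated profiles $y\mapsto t^{-1}N^{\rho_c}_{ty}(t)$ are nondecreasing and $1$-Lipschitz, and they vanish at $0$. So they are tight. Let $h$ be a subsequential limit in law, and put $y_\rho=j'(\rho)$. Lemma \ref{lem:tilt} and Lemma \ref{lem:upper} give, respectively,
\[
\EE\Big[\min_{0\le y\le Y}\big(h(y)-\rho y\big)\Big]\ge-j(\rho),\qquad
\EE\big[h(y_\rho)-\rho y_\rho\big]\le g(y_\rho)-\rho y_\rho=-j(\rho).
\]
Since $Y$ can be arbitrarily large, almost surely $y_\rho$ minimizes $h(y)-\rho y$ on $[0,\infty)$ for every rational $\rho\in(0,\rho_c)$. For rational $\rho_1<\rho_2$, this gives
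\[
\rho_1(y_{\rho_2}-y_{\rho_1})\le h(y_{\rho_2})-h(y_{\rho_1})\le\rho_2(y_{\rho_2}-y_{\rho_1}).
\]
The function $g$ satisfies the same inequalities. Summing over fine partitions shows that $h-g$ is constant on $(1,\infty)$. Finally, $h(y_\rho)-\rho y_\rho\le h(0)=0$, and letting $\rho\to0$ gives $h(1)=0$. Since $g=0$ on $[0,1]$, we conclude that $h=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
We apply \eqref{eq:general} on $X=\lfloor Lx\rfloor$ sites at time $Lt$. Write $u=u(t,x)$ and $N=N_X(Lt)$. The sequence $(M_y(Lt))_{0\le y\le X}$ has the law of $(N^{\rho_c}_{X-y}(Lt))_{0\le y\le X}$. The initial profiles are Lipschitz, so they converge locally uniformly. By Proposition \ref{prop:shape},
\[
L^{-1}\min_{0\le y\le X}\big(N_y(0)+M_y(Lt)\big)\to u\qquad\text{in probability}.
\]
Fix $\epsilon>0$ and let $m\le L(u-2\epsilon)$. When the minimum is at least $L(u-\epsilon)$, \eqref{eq:D} gives
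\[
D_\zeta\ge(1-p^{-\epsilon L})^X\prod_{i\ge\epsilon L}(1-p^{-i})=1-o(1).
\]
Since $D_\zeta\ge0$ always, we obtain $\EE[\Phi(N)]\ge1-o(1)$, uniformly in such $m$.

On the other hand, $\Phi(N)\le\mathbf 1_{N>m}+Cp^{-|N-m|}$. We average over the integers $m\in[L(u-3\epsilon),L(u-2\epsilon)]$. The last term contributes $O(1/(\epsilon L))$, so
\[
\PP\big(N>L(u-3\epsilon)\big)\to1 .
\]
Since $0\le N\le Lx$, this and Lemma \ref{lem:upper} show that $N/L\to u$ in probability.
\end{proof}

\end{document}
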